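\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\ball}{\operatorname{ball}}\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\phi}{\varphi}

\title{Nonlinear completely positive maps on real involutive algebras:\\
a short proof and a correction}
\author{Claude}
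\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\cA,p)$ be a real seminormed involutive algebra and $\phi$ a bounded dilatable
operator-valued function on its open unit ball. A theorem of Belti\c t\u a and Neeb
states that three properties of $\phi$ are equivalent: complete positivity,
analyticity, and factorization through a linear completely positive map on the
exponential of $C^*(\cA,p)$. We give a short elementary proof that the first and the
third are equivalent and imply the second. The remaining implication is false, already
for $\cA=\R[x]$. We prove that it holds if and only if every continuous irreducible
finite dimensional representation of $\cA$ is similar to a $*$-representation.
This covers all $C^*$-algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

By a {\it real seminormed involutive algebra} $(\cA,p)$ we mean a real associative
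$*$-algebra together with a $*$-invariant submultiplicative seminorm. Its open unit ball
\[ S:=\ball(\cA,p)=\{a\in\cA: p(a)<1\} \]
is a $*$-semigroup under multiplication. With a view to representations of unitary
groups, Belti\c t\u a and Neeb \cite{BN15} related functions on $S$ to linear maps on a
single $C^*$-algebra.

To describe their result, let $\eta\colon\cA\to\cB:=C^*(\cA,p)$ be the enveloping
$C^*$-algebra. Let $S^n(\cB)$ be the algebra of symmetric tensors in the maximal
$C^*$-tensor power $\cB^{\otimes n}$, with $S^0(\cB)=\C$, and let $e^\cB$ be the
$c_0$-sum of these algebras. Put
\[ \Gamma\colon S\to e^\cB,\qquad \Gamma(a)=\sum_{n\ge0}\eta(a)^{\otimes n}. \]
For a complex Hilbert space $V$, a function $\phi\colon S\to B(V)$ is {\it dilatable} if
$\phi=\iota^*\pi(\cdot)\iota$ for some $*$-representation $\pi\colon S\to B(\cH)$ and some
bounded operator $\iota\colon V\to\cH$. For bounded $\phi$, consider these conditions.
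\begin{itemize}
\item[(i)] $\phi$ is dilatable and completely positive.
\item[(ii)] $\phi$ is dilatable and positive definite, and it is analytic for some locally
convex topology on $\cA$ that makes $p$ continuous.
\item[(iii)] $\phi=\Phi\circ\Gamma$ for a linear completely positive map
$\Phi\colon e^\cB\to B(V)$.
\end{itemize}
According to \cite[Thm.~1.1]{BN15}, they are equivalent, and dilatability is automatic
for unital~$\cA$. Our purpose is to give a simpler proof. However, {\it the theorem cannot
be proved as stated, because {\rm(ii)} does not imply {\rm(i)}.}

\begin{ex}\label{ex:counter}
Let $\cA=\R[x]$ with $f^*=f$ and $p(f)=\max\{|f(z)|:z\in\C,\ |z|\le1\}$, and put
\[ \phi(f):=|f(i)|^2 . \]
This is a $p$-continuous quadratic form, so it is bounded and analytic on $S$. It is real
and multiplicative, hence a one-dimensional $*$-representation of $S$. Thus (ii) holds.
The positive matrix
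\[ \frac14\begin{pmatrix}1&1\\x&0\end{pmatrix}^{\!*}\begin{pmatrix}1&1\\x&0\end{pmatrix}
=\frac14\begin{pmatrix}1+x^2&1\\1&1\end{pmatrix} \]
has its entries in $S$, and $\phi$ maps it entrywise to
$\frac1{16}\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, which has negative
determinant. So (i) fails.
\end{ex}

The example comes from the character $f\mapsto f(i)$, which does not respect the
involution. Finite dimensional representations of this kind turn out to be the only
obstruction. The following theorem therefore establishes each assertion of
\cite[Thm.~1.1]{BN15} for every algebra for which it is true.

\begin{thm}\label{thm:main}
Let $(\cA,p)$ be any real seminormed involutive algebra.
\begin{itemize}
\item[\rm(a)] For every bounded $\phi\colon S\to B(V)$ we have
{\rm(i)} $\Leftrightarrow$ {\rm(iii)} $\Rightarrow$ {\rm(ii)}.
\item[\rm(b)] If $\cA$ has a unit, of seminorm $1$ as in {\rm\cite{BN15}}, then all bounded
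positive definite functions on $S$ are dilatable.
\item[\rm(c)] Conditions {\rm(i)}, {\rm(ii)}, {\rm(iii)} are equivalent for all $V$ and all
bounded $\phi$ if and only if
\begin{itemize}
\item[\rm(U)] every $p$-continuous algebra homomorphism $\cA\to M_d(\C)$, $d\in\N$, that
acts irreducibly on $\C^d$ is similar to a $*$-homomorphism.
\end{itemize}
\end{itemize}
\end{thm}

Condition (U) holds whenever $p$ is the operator seminorm of a $*$-representation
(Corollary~\ref{cor:herm}). This includes $C^*$-algebras and, for compact $X$, the algebras
$C^\infty(X,M_n(\mathbb K))$ with the supremum norm that motivate \cite{BN15}. For an
arbitrary algebra, a continuity requirement on the Taylor terms repairs~(ii)
(Corollary~\ref{cor:repair}).

In \cite{BN15}, the path from (i) to (iii) leads through the Krein--Milman theorem, the
classification of completely positive functions on $(-1,1)$, a series expansion, several
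lemmas from \cite{Ar87}, and the enveloping $C^*$-algebras of tensor products and symmetric
powers. We replace this by two observations.
\begin{itemize}
\item For a representation $\pi$, factorization through $\Gamma$ is a norm inequality.
It can be tested on irreducible representations, and these are homogeneous of some real
degree $\alpha$.
\item The $m$th difference of $\pi$ at $0$ is positive definite in its $m$ increments.
Its value at the unit forces $\alpha$ to be an integer $n$ and the difference of order
$n+1$ to vanish. The $n$th difference is then multilinear, and its GNS construction is
already a representation of $\cB^{\otimes n}$.
\end{itemize}
The resulting proof of (a) and (b) uses only basic $C^*$-algebra theory and is independent
of Section~\ref{sec:5}. Part (c) replaces an invalid argument and needs more: the type
decomposition of von Neumann algebras and, beyond the $C^*$-case, the Vidav--Palmer theorem
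and an algebraic theorem on determinants. These are stated where they are used.

For $C^*$-algebras, the structure of nonlinear completely positive maps was found by Ando
and Choi \cite{AC86}, Arveson \cite{Ar87}, and Hiai and Nakamura \cite{HN87}. The use of
iterated differences is taken from \cite{Ar87,BN15}. Our description of them by idempotents
is that of the cross-effects of Eilenberg and Mac Lane \cite{EM54}, and the exclusion of
fractional powers by the sign of a derivative is familiar from \cite{Ho69}. The dilation
arguments in Section~\ref{sec:3} and the Laplace transform in
Proposition~\ref{prop:decomp} are condensed from \cite{BN15}. Lemma~\ref{lem:frob} is the
classical recursion of Frobenius, and the seminorm in Proposition~\ref{prop:hyp} is Palmer's
unitary seminorm \cite{Pa71}. The sequel \cite{BN16} reports an overlap of \cite{BN15} with
work of Stochel \cite{St92}, including complete positivity of homogeneous multiplicative
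maps on $C^*$-algebras. We have not consulted that work and claim no priority for the
statement of Proposition~\ref{prop:cstar}. We know of no earlier source for part (c).

Section~\ref{sec:2} fixes the terminology and derives (i) and (ii) from (iii).
Section~\ref{sec:3} constructs dilations. Completely positive functions are treated in
Section~\ref{sec:4} and analytic ones in Section~\ref{sec:5}. We assemble the proof of
Theorem~\ref{thm:main} in Section~\ref{sec:6} and locate the error of \cite{BN15} in
Section~\ref{sec:7}.

\section{Basic concepts}\label{sec:2}

This section collects the definitions and expresses factorization through $\Gamma$ as an
inequality.

We always adjoin a new unit: $\cA^1=\cA\oplus\R\1$ with $p(a+t\1)=p(a)+|t|$. Scalars are
identified with multiples of $\1$. The closed ball $T:=\{a\in\cA^1:p(a)\le1\}$ is a unital
$*$-semigroup containing $S$ as an ideal.

The enveloping $C^*$-algebra $\cB$ is the closed complex span of $\eta(\cA)$, and
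$\|\eta(a)\|\le p(a)$. Every real linear $*$-representation $\sigma$ of $\cA$ with
$\|\sigma(a)\|\le p(a)$ factors through a representation of $\cB$.

\begin{defn}
(a) A $B(V)$-valued function $\phi$ on a $*$-semigroup is {\it positive definite} if all
finite matrices $(\phi(s_i^*s_j))_{i,j}$ are positive.

(b) A $B(V)$-valued function $\phi$ on a subset of a $*$-algebra is {\it completely
positive} if $(\phi(a_{ij}))_{i,j}\ge0$ whenever the $a_{ij}$ lie in that subset and
$a_{ij}=\sum_kc_{ki}^*c_{kj}$ for finitely many elements $c_{ki}$ of the algebra.

(c) A map $\pi\colon S\to B(\cH)$ is {\it $\Gamma$-bounded} if, for all finite families
$c_j\in\C$ and $s_j\in S$,
\[ \Big\|\sum_jc_j\pi(s_j)\Big\|\le\Big\|\sum_jc_j\Gamma(s_j)\Big\|. \]
\end{defn}

On $S$, complete positivity clearly implies positive definiteness. Direct sums of
$\Gamma$-bounded maps are $\Gamma$-bounded. So is the constant map $\1$, because of the
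summand $S^0(\cB)$.

As in \cite{BN15}, {\it analytic} means locally extendable to a holomorphic map between the
complexifications. We use only two standard consequences. First, if $\beta_n$ is $n$-linear
and $\|\beta_n(a_1,\dots,a_n)\|\le Cp(a_1)\cdots p(a_n)$ for all $n$, then
$\sum_n\beta_n(a,\dots,a)$ is analytic on $S$ for the topology of $p$ and for every finer
one. Second, if $\phi$ is analytic for some locally convex topology, then its restriction to
any finite dimensional subspace is a convergent power series near $0$.

For a map $f$ between vector spaces we write
\[ \Delta_mf(a_1,\dots,a_m):=\sum_{J\subseteq\{1,\dots,m\}}(-1)^{m-|J|}
f\Big(\sum_{j\in J}a_j\Big). \]
Suppose $f$ is a homogeneous polynomial of degree $n$ on each finite dimensional subspace.
Then $\Delta_nf/n!$ is the unique symmetric $n$-linear map with diagonal $f$ (polarization).

\begin{lem}\label{lem:factor}
Every $\Gamma$-bounded $*$-representation $\pi$ of $S$ equals $\rho\circ\Gamma$ for a
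representation $\rho$ of the $C^*$-algebra $e^\cB$.
\end{lem}

\begin{proof}
As $\Gamma$ is a homomorphism of $*$-semigroups, $\Gamma(s)\mapsto\pi(s)$ extends to a
contractive $*$-homomorphism on the closed span of $\Gamma(S)$. This span contains the Taylor
coefficients $\eta(s)^{\otimes n}$ of $t\mapsto\Gamma(ts)$. By polarization it contains the
symmetrization of every $\eta(a_1)\otimes\cdots\otimes\eta(a_n)$, so it is all of $e^\cB$.
\end{proof}

\begin{lem}\label{lem:easy}
Condition {\rm(iii)} implies {\rm(i)} and {\rm(ii)}.
\end{lem}

\begin{proof}
By Stinespring's theorem, $\Phi=\iota^*\rho(\cdot)\iota$ for a representation $\rho$ of
$e^\cB$, so $\phi$ is dilatable. The series $\phi(a)=\sum_n\Phi(\eta(a)^{\otimes n})$ shows
that $\phi$ is analytic. If $a_{ij}=\sum_kc_{ki}^*c_{kj}$, then
\[ \eta(a_{ij})^{\otimes n}=\sum_{\mathbf k=(k_1,\dots,k_n)}y_{\mathbf ki}^*y_{\mathbf kj},
\qquad y_{\mathbf kj}=\eta(c_{k_1j})\otimes\cdots\otimes\eta(c_{k_nj}). \]
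This matrix is positive over $\cB^{\otimes n}$, hence over the $C^*$-subalgebra $S^n(\cB)$.
Thus $\Gamma$ and $\Phi\circ\Gamma$ are completely positive.
\end{proof}

\section{Positive definite functions and dilations}\label{sec:3}

We recall the GNS construction and apply it twice, first to functions on the ball and then to
multilinear maps.

Let $Y$ be a $*$-semigroup, $X\subseteq Y$ a $*$-invariant ideal, and $\phi\colon X\to B(V)$
positive definite. Take the vector space spanned by symbols $[s,v]$, $s\in X$, $v\in V$, with
the semidefinite form
\[ \la[s,v],[t,w]\ra=\la\phi(t^*s)v,w\ra . \]
Let $\cH^0$ be its quotient by the null vectors and $\cH$ the completion. For $a\in Y$ put
$\pi(a)[s,v]:=[as,v]$. Since $\pi(a^*)$ is a formal adjoint of $\pi(a)$, null vectors are
preserved, and $\pi$ is a $*$-representation of $Y$ on $\cH^0$.

\begin{lem}\label{lem:gns}
Let $a\in Y$. If the sequence $(\phi(t^*(a^*a)^ks))_{k\ge1}$ is bounded for all $s,t\in X$,
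then $\|\pi(a)\|\le1$.
\end{lem}

\begin{proof}
For a unit vector $\xi\in\cH^0$, the numbers $m_k=\la\pi(a^*a)^k\xi,\xi\ra$ are bounded, and
$m_k^2\le m_{2k}$ by Cauchy--Schwarz. Hence $\|\pi(a)\xi\|^2=m_1\le1$.
\end{proof}

With $X=S$ and $Y=T$, a bounded positive definite function on $S$ thus yields a unital
$*$-representation $\pi\colon T\to B(\cH)$ by contractions, its {\it GNS representation}.

\begin{prop}\label{prop:dil}
Let $\phi\colon S\to B(V)$ be bounded and positive definite, with GNS representation $\pi$.
\begin{itemize}
\item[\rm(a)] There is a selfadjoint operator $N\ge0$ with $\pi(r)=r^N$ for $0<r\le1$. Its
spectral projections commute with $\pi(T)$.
\item[\rm(b)] If $\phi$ is dilatable, or if $\cA$ has a unit of seminorm $1$, then
$\phi=\iota^*\pi(\cdot)\iota$ on $S$ for a bounded operator $\iota\colon V\to\cH$.
\item[\rm(c)] If $\phi$ is completely positive, then $\pi$ is completely positive on
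$T\subseteq\cA^1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The operators $\pi(r)=\pi(\sqrt r)^2$ are positive contractions commuting with $\pi(T)$.
They are multiplicative, hence increasing, in $r$. With $C=\pi(e^{-1})$ we get
$\pi(e^{-t})=C^t$, first for rational $t>0$ and then, by monotonicity, for all $t>0$. So all
$\pi(r)$, $r<1$, have the same kernel. This kernel is zero, because $[s,v]=\pi(r)[s/r,v]$ for
$p(s)<r<1$. Put $N=-\log C$.

(b) If $\phi=\iota_1^*\pi_1(\cdot)\iota_1$ is a dilation, then $U[s,v]:=\pi_1(s)\iota_1v$
defines an isometry with $U\pi(s)=\pi_1(s)U$, and hence $\pi(s)U^*=U^*\pi_1(s)$. For
$\iota=U^*\iota_1$ we obtain $\pi(s)\iota v=[s,v]$ and $\iota^*[s,v]=\phi(s)v$.

Now let $u$ be a unit of $\cA$ with $p(u)=1$. The operators $\iota_rv=[ru,v]$, $0<r<1$, are
uniformly bounded, so they have a weak operator cluster point $\iota$ as $r\to1$. By (a),
$\pi(s)\iota_rv=\pi(r)[s,v]\to[s,v]$, whence $\pi(s)\iota v=[s,v]$. For $p(s)<r<1$ we have
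$s=(ru)^*(s/r)$, and therefore
\[ \la\pi(s)\iota v,\iota w\ra=\la[s/r,v],[ru,w]\ra=\la\phi(s)v,w\ra . \]

(c) Let $a_{ij}=\sum_kc_{ki}^*c_{kj}\in T$ with $c_{ki}\in\cA^1$, and let
$\xi_i=\sum_\mu[s_{i\mu},v_{i\mu}]$. Then
\[ \sum_{i,j}\la\pi(a_{ij})\xi_j,\xi_i\ra
=\sum_{i,\mu,j,\nu}\la\phi(s_{i\mu}^*a_{ij}s_{j\nu})v_{j\nu},v_{i\mu}\ra\ge0, \]
since $s_{i\mu}^*a_{ij}s_{j\nu}=\sum_k(c_{ki}s_{i\mu})^*(c_{kj}s_{j\nu})$ lies in $S$ and
$c_{ki}s_{i\mu}\in\cA$.
\end{proof}

\begin{lem}\label{lem:multi}
Let $n\ge1$ and let $\beta\colon(\cA^1)^n\to B(V)$ be real $n$-linear, bounded on $T^n$, and
positive definite for the componentwise product. If $\beta(\1,\dots,\1)=\1$, then
$s\mapsto\beta(s,\dots,s)$ is $\Gamma$-bounded.
\end{lem}

\begin{proof}
Apply the GNS construction with $X=Y=(\cA^1)^n$. Let $\sigma_k(a)$ be the action of the tuple
with $a$ in place $k$ and $\1$ elsewhere. It is linear in $a$ because $\beta$ is multilinear,
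and it is a contraction for $a\in T$ by Lemma~\ref{lem:gns}. So $\sigma_1,\dots,\sigma_n$
induce commuting representations of $\cB$, that is, a representation $\sigma$ of the maximal
tensor power $\cB^{\otimes n}$. The isometry $Wv=[(\1,\dots,\1),v]$ satisfies
\[ \sum_jc_j\beta(s_j,\dots,s_j)=W^*\sigma\Big(\sum_jc_j\eta(s_j)^{\otimes n}\Big)W.
\qedhere \]
\end{proof}

\section{Completely positive representations of the ball}\label{sec:4}

This section contains the core of the implication (i) $\Rightarrow$ (iii).

\begin{lem}\label{lem:diff}
If $f\colon\cA^1\to B(\cH)$ is completely positive, then $\Delta_mf$ is positive definite on
$(\cA^1)^m$ for every $m\ge1$.
\end{lem}

\begin{proof}
The function $F(a)=f(a_1+\dots+a_m)$ satisfies $F(a^*b)=f(\sum_ka_k^*b_k)$, so it is positive
definite. So is its linear extension to the semigroup algebra of $(\cA^1)^m$, with basis
$(\delta_a)$. Let $e_k$ be the tuple with $0$ in place $k$ and $\1$ elsewhere. Each
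$\delta_{e_k}$ is a central selfadjoint idempotent, hence so is $q=\prod_k(1-\delta_{e_k})$.
Expanding the product gives $\Delta_mf(a)=F(q\delta_a)$. Thus
$\Delta_mf(a^*b)=F((q\delta_a)^*(q\delta_b))$.
\end{proof}

\begin{thm}\label{thm:cp}
Let $\pi\colon T\to B(\cH)$ be a completely positive unital $*$-representation by
contractions. Then $\pi|_S$ is $\Gamma$-bounded.
\end{thm}

\begin{proof}
The irreducible representations $\tau$ of the $C^*$-algebra generated by $\pi(T)$ determine its
norm, and each $\tau\circ\pi$ satisfies the hypotheses. So we may assume that $\pi$ is
irreducible, and also that $\pi(S)\ne\{0\}$.

By Schur's lemma, $\pi(r)=\chi(r)\1$ for a multiplicative, hence increasing, function
$\chi\colon[0,1]\to[0,1]$. Since $\pi(s)=\chi(r)\pi(s/r)$ for $p(s)<r<1$, it is not identically
zero on $(0,1)$. Hence $\chi(r)=r^\alpha$ on $(0,1]$ for some $\alpha\ge0$. The formula
\begin{equation}\label{eq:ext}
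\pi(a):=t^\alpha\pi(a/t)\qquad(t>0,\ t\ge p(a))
\end{equation}
does not depend on $t$. It extends $\pi$ to a completely positive $*$-representation of
$(\cA^1,\cdot)$ that is bounded on $p$-bounded sets. Put $\chi(t)=t^\alpha$ also for $t>1$.
Lemma~\ref{lem:diff} gives
\[ \Delta_m\pi(\1,\dots,\1)=c_m\1\quad\text{with}\quad
c_m=\sum_{k=0}^m(-1)^{m-k}\binom mk\chi(k)\ge0 . \]

If $\alpha=0$, then $c_2=\chi(0)-1$, so $\pi(0)=\1$. Hence $\pi(a)=\pi(a)\pi(0)=\pi(0)=\1$ for
all $a$, and we are done.

If $\alpha>0$, then $\chi$ is continuous at $0$, and the mean value theorem for differences
yields
\[ c_m=\alpha(\alpha-1)\cdots(\alpha-m+1)\,\theta_m^{\alpha-m}\quad\text{for some }
\theta_m\in(0,m). \]
For non-integer $\alpha$ this is negative when $m=\lfloor\alpha\rfloor+2$. So $\alpha=n\in\N$,
$c_n=n!$ and $c_{n+1}=0$. A positive definite function that vanishes at the unit vanishes
everywhere, by Cauchy--Schwarz. Therefore
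\[ \Delta_n\pi(a+b,\dots)-\Delta_n\pi(a,\dots)-\Delta_n\pi(b,\dots)
=\Delta_{n+1}\pi(a,b,\dots)=0 . \]
Thus the symmetric map $\beta=\Delta_n\pi/n!$ is additive in each variable. Being bounded on
bounded sets, it is real $n$-linear. It is positive definite by Lemma~\ref{lem:diff}, and
$\beta(a,\dots,a)=c_n\pi(a)/n!=\pi(a)$. Now Lemma~\ref{lem:multi} applies.
\end{proof}

\section{Analytic positive definite functions}\label{sec:5}

This section is needed only for part (c) of Theorem~\ref{thm:main}. Analyticity readily
produces multilinear maps $\beta$. The question is whether they are positive definite, so that
Lemma~\ref{lem:multi} applies. We answer it first for $C^*$-algebras and then reduce to that
case.

\subsection{Polynomial representations}

A {\it polynomial representation of degree $n$} of a complex unital Banach $*$-algebra is a
unital $*$-representation of its multiplicative semigroup, on a Hilbert space $\cH\neq\{0\}$, of
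the form $\pi(a)=\beta(a,\dots,a)$. Here $\beta$ is bounded, symmetric and complex $n$-linear;
for $n=0$ this means $\pi=\1$. We put
\[ D(a):=\frac{d}{dt}\Big|_{t=0}\pi(\1+ta). \]
This map is bounded, linear and $*$-preserving, and $D(\1)=n\1$.

\begin{lem}\label{lem:frob}
For $n\ge1$, there is a formula depending only on $n$ that expresses $\beta(a_1,\dots,a_n)$ as a
linear combination of products $D(w_1)\cdots D(w_k)$. In each product, the $w_i$ are words that
together contain every $a_j$ exactly once.
\end{lem}

\begin{proof}
Let $D_k(a_1,\dots,a_k)$ be the coefficient of $t_1\cdots t_k$ in $\pi(\1+\sum_{j=1}^kt_ja_j)$.
Then $D_1=D$ and $D_n=n!\beta$. Multiply on the left by $\pi(\1+t_0a_0)$, use multiplicativity,
and compare the coefficients of $t_0\cdots t_k$. This gives the recursion
\[ D(a_0)D_k(a_1,\dots,a_k)=D_{k+1}(a_0,\dots,a_k)+\sum_{j=1}^kD_k(a_1,\dots,a_0a_j,\dots,a_k).
\qedhere \]
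\end{proof}

From now on, $\cE$ is the Hausdorff completion of the complexification $\cA^1_\C$ for the
seminorm
\[ \|a\|=\inf\Big\{\sum_j|z_j|p(a_j): a=\sum_jz_ja_j,\ z_j\in\C,\ a_j\in\cA^1\Big\}. \]
It is a complex unital Banach algebra with isometric involution.

\begin{prop}\label{prop:decomp}
If $\phi$ is bounded and satisfies {\rm(ii)}, then its GNS representation is a direct sum of
polynomial representations $\pi_n$ of $\cE$, composed with the canonical map $T\to\cE$.
\end{prop}

\begin{proof}
For $\xi,\zeta\in\cH^0$, the function $f(a)=\la\pi(a)\xi,\zeta\ra$ is a finite sum of functions
$\la\phi(t^*as)v,w\ra$. So it is analytic near $0$ on each finite dimensional subspace of
$\cA^1$.

Take $\zeta=\xi$, and let $\mu$ be the spectral measure at $\xi$ of the operator $N$ from
Proposition~\ref{prop:dil}. For some $\varepsilon>0$ we have an absolutely convergent expansion
\[ \int_{[0,\infty)}r^\alpha\,d\mu(\alpha)=f(r)=\sum_nc_nr^n\qquad(0<r\le\varepsilon). \]
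The finite measures $\varepsilon^\alpha d\mu(\alpha)$ and $\sum_nc_n\varepsilon^n\delta_n$ have
the same Laplace transform, so $\mu$ is concentrated on $\N_0$. Hence $\cH$ is the orthogonal
sum of the invariant subspaces $\cH_n=\ker(N-n)$. We discard those that are zero.

Let $P_n$ be the projection onto $\cH_n$, and extend the subrepresentation $\pi_n$ on $\cH_n$ to
$\cA^1$ by \eqref{eq:ext} with $\alpha=n$. For $\xi,\zeta\in\cH^0$, $a\in\cA^1$ and small $r>0$,
\[ f(ra)=\sum_nr^n\la\pi_n(a)P_n\xi,P_n\zeta\ra . \]
So $\la\pi_n(\cdot)P_n\xi,P_n\zeta\ra$ is the $n$th Taylor term of $f$, a homogeneous polynomial
on each finite dimensional subspace. As $P_n\cH^0$ is dense in $\cH_n$, the map
$\beta=\Delta_n\pi_n/n!$ is $n$-linear with diagonal $\pi_n$. It is bounded on $T^n$, so it
extends to a bounded complex $n$-linear map on $\cE^n$. The polynomial identities
$\pi_n(ab)=\pi_n(a)\pi_n(b)$ and $\pi_n(a^*)^*=\pi_n(a)$ persist under complexification and
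completion.
\end{proof}

\subsection{The case of $C^*$-algebras}

We use the following facts from the type decomposition \cite[\S\S6.5--6.6]{KR86}. Every von
Neumann algebra is a sum $\cM_1\oplus\cM_2$, where $\cM_1$ is a direct product of algebras
$Z\mathbin{\bar\otimes}B(K)$ with $Z$ abelian, and the unit of $\cM_2$ is, for each $n$, a sum
of $n$ equivalent orthogonal projections. In particular, $\cM_1$ has a directed family of finite
dimensional unital $*$-subalgebras with strongly dense union. To get one, use finitely many
factors of the product, finite partitions of the unit in $Z$ and finite matrices in $B(K)$, and
adjoin the unit.

\begin{prop}\label{prop:cstar}
For every polynomial representation of degree $n\ge1$ of a unital $C^*$-algebra $\cD$, the map
$\beta$ is positive definite on $\cD^n$.
\end{prop}

\begin{proof}
{\bf Step 1: Passage to $\cM=\cD^{**}$.} For $\|a\|\le1$ the numbers
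$\|\pi(a)\|^{2k}=\|\pi((a^*a)^k)\|$ are bounded, so $\|\pi(a)\|\le1$. For $a\ge0$ and small
$t>0$ this gives $\pi(\1-ta)\le\1$, so $D(a)\ge0$. Hence $D$ extends to a normal positive map on
$\cM$. Kadison's inequality $D(h)^2\le nD(h^2)$, $h=h^*$, shows that this extension is
strong-$*$ continuous on bounded sets. The formula of Lemma~\ref{lem:frob} now extends $\beta$
to an $n$-linear map on $\cM^n$ that is jointly strong-$*$ continuous on bounded sets. By
Kaplansky's density theorem, $\beta$ remains symmetric and its diagonal $\pi$ remains a
$*$-representation.

We regard $\beta$ as a linear map on the algebraic tensor power of $\cM$. Polarizing
$\pi(bac)=\pi(b)\pi(a)\pi(c)$ in $a$ gives
\begin{equation}\label{eq:bimod}
\beta(b^{\otimes n}\,y\,c^{\otimes n})=\pi(b)\beta(y)\pi(c).
\end{equation}

{\bf Step 2: Finite dimensional subalgebras.} If $\cF\subseteq\cM$ is a finite dimensional
$*$-subalgebra, then $\beta$ is completely positive on the $C^*$-algebra $\cF^{\otimes n}$.
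Indeed, it factors through the symmetrization $\cF^{\otimes n}\to S^n(\cF)$, an average of
automorphisms. On the $C^*$-subalgebra $S^n(\cF)$, which is spanned by the tensors
$a^{\otimes n}$, it is a $*$-homomorphism.

{\bf Step 3: Reduction to Step 2.} Write $\cM=\cM_1\oplus\cM_2$ as above. Let $z$ be the unit of
$\cM_1$, and choose matrix units $(e_{kj})_{k,j\le n}$ in $\cM_2$ with $\sum_ke_{kk}=\1-z$. By
Kaplansky's theorem and Step~1, it suffices to prove positive definiteness on
$(\cF_1\oplus\cM_2)^n$, where $\cF_1\subseteq\cM_1$ is a finite dimensional $*$-subalgebra
containing $z$. Put $\cF=\cF_1\oplus\operatorname{span}\{e_{kj}\}$.

We claim that every tensor $x=a_1\otimes\cdots\otimes a_n$ with $a_j\in\cF_1\oplus\cM_2$ is a
finite sum of terms $y\,b^{\otimes n}$ with $y\in\cF^{\otimes n}$ and $b\in\cM$. Since
$a_j=za_j+\sum_ke_{kj}(e_{jk}a_j)$, we may assume that each $a_j$ is of one of two kinds:
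\begin{itemize}
\item $a_j\in\cF_1$; then we put $y_j=a_j$ and $b_j=0$;
\item $a_j=e_{kj}b_j$ for some $k$ and some $b_j\in e_{jj}\cM_2$; then we put $y_j=e_{kj}$.
\end{itemize}
For $b=z+b_1+\dots+b_n$ we have $a_j=y_jb$ for every $j$, which proves the claim.

Given finitely many such tensors $x_i=\sum_\mu y_{i\mu}b_{i\mu}^{\otimes n}$ and vectors $v_i$,
formula \eqref{eq:bimod} and Step~2 yield
\[ \sum_{i,j}\la\beta(x_i^*x_j)v_j,v_i\ra=\sum_{i,\mu,j,\nu}
\la\beta(y_{i\mu}^*y_{j\nu})\pi(b_{j\nu})v_j,\pi(b_{i\mu})v_i\ra\ge0.\qedhere \]
\end{proof}

\subsection{Hyperbolic representations}

In analogy with hyperbolic polynomials, call a polynomial representation $\pi$ of $\cE$
{\it hyperbolic} if $\pi(h-\lambda)$ is invertible for all $h=h^*\in\cE$ and
$\lambda\in\C\setminus\R$.

We use the Vidav--Palmer theorem \cite[\S38]{BD73} in this form: {\it a complex unital Banach
$*$-algebra with $\|e^{ih}\|=1$ for all $h=h^*$ is a $C^*$-algebra.}

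\begin{prop}\label{prop:hyp}
If $\pi$ is hyperbolic of degree $n\ge1$, then $\beta$ is positive definite on $\cE^n$.
\end{prop}

\begin{proof}
We first show that $\|D(u)\|\le n$ for every unitary $u\in\cE$. The operators $\pi(f(u))$, $f$ a
Laurent polynomial, generate a commutative $C^*$-algebra containing $D(u)$. Let $\omega$ be one
of its characters. Since $\pi(z-u)=z^n-z^{n-1}D(u)+\cdots$, we can write
\[ \omega(\pi(z-u))=\prod_{j=1}^n(z-\lambda_j),\qquad\omega(D(u))=\sum_{j=1}^n\lambda_j . \]
Let $\lambda$ be one of the roots. It is non-zero because $\pi(-u)$ is invertible. Choose
$|\zeta|=1$ with $\zeta\lambda=i|\lambda|$, and put
\[ h=\zeta u+\bar\zeta u^{-1}=h^*,\qquad
\mu=\zeta\lambda+\bar\zeta\lambda^{-1}=i(|\lambda|-|\lambda|^{-1}). \]
Then $h-\mu=(\lambda-u)f(u)$ for a Laurent polynomial $f$, so $\omega(\pi(h-\mu))=0$. By
hyperbolicity $\mu$ is real, which means $|\lambda|=1$. Hence $\|D(u)\|\le n$.

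Now consider the submultiplicative $*$-invariant seminorm
\[ \nu(a)=\inf\Big\{\sum_j|c_j|: a=\sum_jc_ju_j,\ u_j\in\cE\text{ unitary}\Big\}. \]
A selfadjoint $h$ with $\|h\|<1$ is the mean of the unitaries $h\pm i(\1-h^2)^{1/2}$, so
$\nu\le2\|\cdot\|$. We have shown that $\|D(a)\|\le n\nu(a)$. Taking $a=\1$ gives $\nu(\1)=1$,
and therefore $\nu(u)=1$ for all unitaries. By continuity, $\nu(e^{ih})=1$ for every selfadjoint
element $h$ of the Hausdorff completion $\cD$ of $(\cE,\nu)$. So $\cD$ is a $C^*$-algebra. By
Lemma~\ref{lem:frob}, $\beta$ is bounded for $\nu$. Thus $\pi$ comes from a polynomial
representation of $\cD$, and Proposition~\ref{prop:cstar} applies.
\end{proof}

\subsection{Determinants and condition (U)}

A failure of hyperbolicity is always caused by a scalar factor. To identify that factor we use
the following purely algebraic result \cite[Thm.~2.12]{Ch14}, which goes back to Procesi.

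\medskip\noindent
{\it Let $R$ be a unital complex algebra and $\chi\colon R\to\C$ a multiplicative map with
$\chi(\1)=1$ that is a homogeneous polynomial of degree $d\ge1$ on each finite dimensional
subspace. Then $\chi=\det\circ\,\sigma$ for a semisimple unital representation
$\sigma\colon R\to M_d(\C)$.}

\begin{prop}\label{prop:U}
If {\rm(U)} holds, then every polynomial representation of $\cE$ is hyperbolic.
\end{prop}

\begin{proof}
For a polynomial representation $\pi$, let $\cC_\pi$ be the $C^*$-algebra generated by
$\pi(\cE)$.

{\bf Step 1.} {\it Let $x=h-\lambda$ with $h=h^*$ and $\lambda\notin\R$. If $\pi(x)$ is not
invertible, then it lies in a proper ideal of $\cC_\pi$.}

The operator $\pi(x)$ is normal, so $K:=\ker\pi(x)=\ker\pi(x^*)$. Applying $\pi$ to
$y(\1+tay)=(\1+tya)y$ and differentiating gives
\[ \pi(y)D(ay)=D(ya)\pi(y). \]
With $y=x$ and $y=x^*$ we see that $D(ax)$ and $D(ax^*)$ preserve $K$. As $x^*-x$ is a non-zero
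scalar, every $D(a)$ preserves $K$. By Lemma~\ref{lem:frob}, so does $\cC_\pi$.

If $\pi(x)$ is not invertible, some state of $\cC_\pi$ vanishes on $\pi(x)^*\pi(x)$. Let $\tau$
be its GNS representation. The kernel of $\tau(\pi(x))$ contains the cyclic vector, and it is
invariant by the preceding paragraph applied to $\tau\circ\pi$. So $\pi(x)\in\ker\tau$.

{\bf Step 2: A minimal counterexample.} Suppose $\pi(h-\lambda)$ is not invertible for some
$\pi$, $h$, $\lambda$ as above, and take the degree $n\ge1$ of $\pi$ minimal. By Step~1 we may
divide by a maximal ideal and assume that $\cC_\pi$ is simple and $\pi(h-\lambda)=0$.

For $k=k^*$ near $h$ we have $\|\pi(\lambda-k)\|<|\operatorname{Im}\lambda|^n$. Let $\omega$ be
a character of the commutative $C^*$-algebra generated by the operators $\pi(z-k)$, $z\in\C$.
The polynomial $\omega(\pi(z-k))$ is monic of degree $n$, so it has a root $\mu$ with
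$|\mu-\lambda|<|\operatorname{Im}\lambda|$. Then $\mu\notin\R$ and $\pi(k-\mu)$ is not
invertible. Step~1 and simplicity give:
\begin{equation}\label{eq:zeros}
\text{for every $k=k^*$ near $h$ there is a $\mu\in\C$ with $\pi(k-\mu)=0$.}
\end{equation}

{\bf Step 3: A scalar factor.} Let $F$ range over the finite dimensional $*$-invariant subspaces
of $\cE$ containing $\1$ and $h$. Let $\chi_F$ be the greatest common divisor of the polynomials
$\la\pi(\cdot)v,w\ra$, $v,w\in\cH$, on $F$. It is homogeneous, and as $\pi(\1)=\1$ we may
normalize it by $\chi_F(\1)=1$.

It is not constant. To see this, take coordinates $(z,y)$ for a basis of selfadjoint elements of
$F$ beginning with $\1$. If $\chi_F=1$, then by Gauss's lemma our polynomials generate the unit
ideal of $\C(y)[z]$. So the ideal they generate in $\C[y,z]$ contains a non-zero polynomial in
$y$ alone. By \eqref{eq:zeros} this polynomial vanishes on a non-empty open set of real points,
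which is impossible.

If $F\subseteq G$, then $\chi_G|_F$ divides $\chi_F$ and has the same degree as $\chi_G$. Choose
$F_0$ with $d=\deg\chi_{F_0}\ge1$ minimal. The $\chi_F$ with $F\supseteq F_0$ then have degree
$d$ and are restrictions of one function $\chi\colon\cE\to\C$.

For invertible $g$, the identity $\pi(a)=\pi(g^{-1})\pi(ga)$ shows that $a\mapsto\chi(ga)$
divides all matrix coefficients of $\pi$ on each $F\supseteq F_0$. Being homogeneous of degree
$d$, it is a scalar multiple of $\chi_F$. Evaluation at $\1$ gives $\chi(ga)=\chi(g)\chi(a)$.
For arbitrary $g$, this identity holds for $g+z$ when $|z|$ is large, hence for all $z\in\C$. So
$\chi$ is multiplicative.

{\bf Step 4: Division.} By the quoted theorem, $\chi=\det\circ\,\sigma$ with $\sigma$
semisimple. Each irreducible summand of $\sigma$ is continuous, since its kernel is a maximal
ideal of the unital Banach algebra $\cE$. By (U) we may therefore take $\sigma$ to be a
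continuous $*$-representation. Then $\chi(a^*)=\overline{\chi(a)}$ and $\chi(h-\lambda)\ne0$.

For $\|a\|\le1$ and $|z|=2$, all eigenvalues of $\sigma(a+z)$ have modulus at least $1$, so
$|\chi(a+z)|\ge1$. By the maximum principle in $z$, the polynomials
$\la\pi(\cdot)v,w\ra/\chi$ are bounded by $C\|v\|\|w\|$ on the unit ball, for a constant $C$.
Hence $\pi=\chi\pi'$ for a bounded $B(\cH)$-valued homogeneous polynomial $\pi'$ of degree $n-d$.
It is unital. It is multiplicative and $*$-preserving on the dense set where $\chi\ne0$, hence
everywhere. But $\pi'(h-\lambda)=0$, contrary to the minimality of $n$.
\end{proof}

Conversely, determinants give a counterexample whenever (U) fails.

\begin{prop}\label{prop:nec}
If {\rm(ii)} implies {\rm(iii)} for all bounded $\phi\colon S\to\C$, then {\rm(U)} holds.
\end{prop}

\begin{proof}
Let $\sigma\colon\cA\to M_d(\C)$ be continuous, irreducible and non-zero. Extend $\sigma$ and
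$\eta$ complex linearly to $\cA_\C$. By Burnside's theorem, $\sigma(\cA_\C)=M_d(\C)$. Define a
homomorphism $\theta\colon\cA_\C\to M_{2d}(\C)$ by $\theta(a)=\sigma(a)\oplus\sigma(a^*)^*$.

The polynomial $\phi=\det\circ\,\theta$ is continuous, multiplicative and $*$-preserving, so its
restriction to $S$ satisfies (ii), and hence (iii). Comparing homogeneous terms and complexifying
gives
\[ \det\theta(a)=\Phi(\eta(a)^{\otimes2d})\qquad(a\in\cA_\C). \]
Choose $w$ with $\sigma(w)=\1$. Then $u=w+w^*-ww^*$ satisfies $\theta(u)=\1$. So the
characteristic polynomials $\det(z-\theta(a))=\det\theta(zu-a)$ are uniformly bounded for
$|z|\le1$ and $\|\eta(a)\|\le1$. Their coefficients, and hence their roots, are then bounded too.
It follows that $|\tr\sigma(a)|\le C\|\eta(a)\|$.

Every matrix entry of $\sigma(a)$ is of the form $\tr\sigma(ab)$ with $b$ fixed. Hence
$\sigma=\tilde\sigma\circ\eta$ for a continuous surjective homomorphism
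$\tilde\sigma\colon\cB\to M_d(\C)$. The quotient $\cB/\ker\tilde\sigma$ is a simple $C^*$-algebra
of dimension $d^2$, so it is $*$-isomorphic to $M_d(\C)$. As all automorphisms of $M_d(\C)$ are
inner, $\sigma$ is similar to a $*$-homomorphism.
\end{proof}

\section{Proof of the main theorem}\label{sec:6}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Lemma~\ref{lem:easy} shows that (iii) implies (i) and (ii). Assume (i). By
Proposition~\ref{prop:dil}, $\phi=\iota^*\pi(\cdot)\iota$ with a completely positive GNS
representation $\pi$. By Theorem~\ref{thm:cp} and Lemma~\ref{lem:factor},
$\pi|_S=\rho\circ\Gamma$. So (iii) holds with $\Phi=\iota^*\rho(\cdot)\iota$.

(b) This is contained in Proposition~\ref{prop:dil}(b).

(c) Condition (U) is necessary by Proposition~\ref{prop:nec}. Assume (U) and (ii). Again
$\phi=\iota^*\pi(\cdot)\iota$, and $\pi=\bigoplus_n\pi_n$ by Proposition~\ref{prop:decomp}. Each
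$\pi_n$ is hyperbolic by Proposition~\ref{prop:U}. For $n\ge1$ it is therefore $\Gamma$-bounded on
$S$, by Proposition~\ref{prop:hyp} and Lemma~\ref{lem:multi}, and so is $\pi_0=\1$. Hence $\pi|_S$
is $\Gamma$-bounded, and Lemma~\ref{lem:factor} gives (iii) as before.
\end{proof}

\begin{cor}\label{cor:herm}
If all selfadjoint elements of $\cE$ have real spectrum, then {\rm(i)}, {\rm(ii)}, {\rm(iii)} are
equivalent and {\rm(U)} holds. This is the case if $p(a)=\|\theta(a)\|$ for a real linear
$*$-representation $\theta$ of $\cA$ on a complex Hilbert space.
\end{cor}

\begin{proof}
Here $h-\lambda$ is invertible in $\cE$, so every polynomial representation is hyperbolic. The
proof of (ii) $\Rightarrow$ (iii) thus works without Proposition~\ref{prop:U}, and (U) follows from
Proposition~\ref{prop:nec}.

If $p=\|\theta(\cdot)\|$, then $a+ib\mapsto\max_\pm\|\theta(a)\pm i\theta(b)\|$ is a $C^*$-seminorm
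on $\cA_\C$. Both this seminorm and $\|a+ib\|$ lie between $\max(p(a),p(b))$ and $p(a)+p(b)$. So
$\cE$ is $*$-isomorphic to the unitization of a $C^*$-algebra.
\end{proof}

\begin{cor}\label{cor:repair}
For arbitrary $(\cA,p)$ and bounded $\phi$, conditions {\rm(i)} and {\rm(iii)} are equivalent to
\begin{itemize}
\item[\rm(ii$'$)] $\phi$ satisfies {\rm(ii)}, and each homogeneous Taylor term $\phi_n$ of $\phi$ at
$0$ is bounded on $\{a\in\cA:\|\eta(a)\|<1\}$.
\end{itemize}
\end{cor}

\begin{proof}
Under (iii) we have $\phi_n(a)=\Phi(\eta(a)^{\otimes n})$, which gives (ii$'$). Assume (ii$'$) and
put $q=\|\eta(\cdot)\|$. By Proposition~\ref{prop:decomp}, $\phi=\sum_n\phi_n$ on $S$ with
$\phi_n=(P_n\iota)^*\pi_n(\cdot)P_n\iota$. So each $\phi_n$ satisfies (ii) for the algebra
$(\cA,q)$. By Corollary~\ref{cor:herm} it is completely positive on $\ball(\cA,q)\supseteq S$.
Hence $\phi$ is completely positive.
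\end{proof}

\section{Relations to the argument of Belti\c t\u a and Neeb}\label{sec:7}

We finally indicate the step of \cite{BN15} that Example~\ref{ex:counter} contradicts. All numbers
refer to the arXiv version of November 2014.

Lemma~5.10 there asserts that averaging over a finite group of automorphisms is completely positive
as a map into the fixed point algebra. Its proof writes the average of $y^*y$ as a sum of hermitian
squares in the {\it large} algebra. For $C^*$-algebras this suffices, and we used it in that
setting. In general, such a sum need not be a sum of hermitian squares of {\it fixed} elements.

For $\cA=\R[x]$ as in Example~\ref{ex:counter}, the algebra of symmetric tensors of degree two
consists of the symmetric polynomials in $\R[x_1,x_2]$. Evaluation at $(i,-i)$ is a continuous
real-valued character of this algebra, and it sends $(x_1-x_2)^2$ to $-4$. So this character does
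not factor through $S^2(\cB)$, where the image of $(x_1-x_2)^2$ is positive.

Thus the identification $C^*(S^n(\cA),p_n)\cong S^n(C^*(\cA,p))$ of \cite[Prop.~5.11]{BN15} fails in
general. It enters the proofs given there of both (ii) $\Rightarrow$ (i) and
(i) $\Rightarrow$ (iii). The second implication is nevertheless true by Theorem~\ref{thm:main}(a).
The first is true for $C^*$-algebras by Corollary~\ref{cor:herm}, so its use in
\cite[Sect.~3]{BN16} remains justified.

\end{document}
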